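\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}

\begin{document}

\title[Inelastic collapse of four particles]
{Sharp thresholds for the inelastic collapse of four particles}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the restitution coefficients $r$ for which four identical inelastic particles on a line can collide infinitely often in finite time. Such a collapse is possible if and only if $(1-r)^2/(4r)\geq 3/(1+2\sqrt[3]{2})$, that is, up to $r\approx0.19166$. Thus an example found by Cipra, Dini, Kennedy and Kolan in 1999 is optimal. We also prove that collapse has positive Lebesgue measure if and only if $r\leq 3-2\sqrt2$. Between the two thresholds every collapse follows the same periodic pattern, and above the larger one the number of collisions is uniformly bounded.
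\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of $N$ identical point particles on a line is inelastic, with restitution coefficient $r\in(0,1)$, if each collision conserves momentum and multiplies the relative velocity of the colliding pair by $-r$. The gaps between the particles then move as a billiard in an orthant with a dissipative reflection law. In the elastic case $r=1$ there are at most $N(N-1)/2$ collisions. When $r<1$ there may be infinitely many in finite time, after which the motion is undefined. This singularity is called \emph{inelastic collapse} \cite{BM,MY,SK}.

For three particles the two possible collisions must alternate, and the problem reduces to the iteration of one matrix. Collapse is impossible if $r>7-4\sqrt3$ and has positive measure below this value \cite{CGM,MY}. For large $N$, Benedetto and Caglioti \cite{BC} excluded collapse when $N(1-r)/2\lesssim\log 2$ and constructed it when $N(1-r)/2\gtrsim\pi$; see also \cite{CKZ}. The exact critical coefficient has not been known for any $N\geq4$, because the order of the collisions is then no longer prescribed.

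Denote by $\fa,\fb,\fc$ the collisions of the left, central and right pair of four particles. Mirror symmetric configurations, which form a null set, are equivalent to two particles and a wall, and their threshold is $3-2\sqrt2\approx0.17157$ \cite{BM,MY}. Cipra, Dini, Kennedy and Kolan \cite{CDKK} found stable collapses with the periodic patterns $(\fa\fb)^n(\fc\fb)^n$, for $r$ in disjoint intervals, the highest of which ends at $3-2\sqrt2$. A collapsing set of positive measure was also constructed in \cite{BC}. Moreover, it is shown in \cite{CDKK} that the pattern $\fa\fb\fc\fb$ gives collapse up to the larger value $r\approx 0.19166$.

More recently, Dolmaire and H\"ubner-Rosenau \cite{DH} encoded the order of the collisions by a map of the projective plane, and Castorrini and Dolmaire \cite{CD} found stable periodic orbits of this map for coefficients beyond both of these values. Whether $0.19166$ is the critical coefficient is stated as an open problem in \cite{DH}; see also \cite{DV}. An upper bound has to deal with all orders of collisions, periodic or not.

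In this paper we solve this problem. Four particles can collapse if and only if $r\leq r_2\approx0.19166$, where $r_2$ is given in closed form in \eqref{eq:thresholds}. For $r>r_2$ the number of collisions is bounded independently of the initial data, and its maximum grows like $(r-r_2)^{-1/2}$ as $r$ decreases to $r_2$. We also prove that the threshold for collapse with positive measure is exactly $r_1=3-2\sqrt2$. If $r\leq r_1$, then every configuration whose velocities decrease from left to right collapses, whatever the positions, unless it meets a triple collision. If $r_1<r\leq r_2$, then every collapse follows the pattern $\fa\fb\fc\fb$, and the collapsing data form a set of codimension two. The main observation is that for $r>r_1$ every itinerary is, after a bounded initial segment, the pattern $\fa\fb\fc\fb$ with some extra collisions inserted. The extra collisions enter a linear recurrence as a forcing term of known sign and controlled size.

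Section~\ref{sec:prelim} sets up the billiard and the recursion between central collisions. Section~\ref{sec:char} gives necessary conditions and sufficient conditions for collapse. The main theorems are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Inelastic particles}

Let $x_1\leq\dots\leq x_4$ be the positions of the particles and $v_1,\dots,v_4$ their velocities. For $i=1,2,3$, the \emph{gap} and the \emph{closing speed} of the $i$-th pair are
$$
g_i:=x_{i+1}-x_i\quad\text{and}\quad u_i:=v_i-v_{i+1}.
$$
Between collisions $u$ is constant and $\dot g=-u$. When $g_i$ reaches $0$, necessarily with $u_i>0$, the vector $u$ is replaced by $T_iu$, where
\begin{equation}\label{eq:law}
(T_iu)_i=-ru_i,\qquad (T_iu)_{i\pm1}=u_{i\pm1}+\kappa u_i,\qquad \kappa:=\frac{1+r}2,
\end{equation}
and any other coordinate is unchanged. The matrix $T_i$ is invertible and fixes every vector whose $i$-th coordinate is zero. The two outer pairs may collide simultaneously, since $T_1$ and $T_3$ commute. If two adjacent gaps vanish together, then the trajectory stops at this triple collision, and we call it and its initial datum \emph{singular}. The \emph{itinerary} of a trajectory is the word in $\fa,\fb,\fc$ listing its collisions.

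\begin{defn}
A trajectory \emph{collapses} if it has infinitely many collisions in a bounded time interval. We denote by $\mathcal C_r$ the set of initial data $(g,u)\in(0,\infty)^3\times\Rr^3$ whose trajectory collapses.
\end{defn}

\begin{lemma}\label{lem:h}
The vector $h:=g(t)+tu(t)$ is constant between collisions and is replaced by $T_ih$ at a collision of the $i$-th pair. The singular data form a null set.
\end{lemma}

\begin{proof}
The first claim holds because $\dot g=-u$, and $T_ig=g$ when $g_i=0$. Hence $u=Tu(0)$ and $h=Tg(0)$, where $T$ is a finite product of the $T_i$. At a triple collision $g_i=g_{i+1}=0$ for some $i$, so $u_ih_{i+1}-u_{i+1}h_i=0$. As $T$ is invertible, this is a nontrivial polynomial equation for the initial datum, and there are countably many choices of $T$.
\end{proof}

The next lemma is a form of the observation in \cite{DH} that the order of the collisions is governed by the plane spanned by $g$ and $u$.

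\begin{lemma}\label{lem:projective}
Let $g$ be a trajectory and $s>0$. Then
$$
\hat g(t):=(1-st)\,g\Big(\frac{t}{1-st}\Big),
$$
for those $t\in[0,1/s)$ at which it is defined, is the trajectory with initial datum $(g(0),u(0)+sg(0))$.
\end{lemma}

\begin{proof}
A linear piece $g(t)=h-tu$ corresponds to the linear piece $\hat g(t)=h-t(u+sh)$. The same gaps vanish at corresponding times, and $u+sh$ obeys the law \eqref{eq:law} by Lemma~\ref{lem:h}.
\end{proof}

\subsection{Central collisions}

We use the parameters
$$
\rho:=\frac1r\quad\text{and}\quad\eta:=\frac{(1-r)^2}{4r},
$$
which satisfy $\kappa^2/r=1+\eta$ and $\rho+r=4\eta+2$. Note that $\eta$ is a decreasing function of $r$, with inverse $r=(\sqrt{1+\eta}-\sqrt\eta)^2$. Define $r_1$ and $r_2$ by
\begin{equation}\label{eq:thresholds}
\eta(r_1)=1\quad\text{and}\quad \eta(r_2)=\frac{3}{1+2\sqrt[3]2}\approx0.8523.
\end{equation}
Thus $r_1=3-2\sqrt2$ and $r_2\approx0.19166$.

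Number the central collisions of a trajectory $0,1,2,\dots$, and call \emph{step $n$} the part of the trajectory between the central collisions $n$ and $n+1$. After an outer pair collides, its closing speed stays negative until the next central collision. So each outer pair collides at most once in each step, at most once before the first central collision, and at most once after the last one. In particular, a trajectory with $m$ central collisions has at most $3m+2$ collisions. Since $u_2<0$ at the beginning of a step, at least one outer pair collides in it. We call the step \emph{single} or \emph{double} according to whether one or both do.

Write the closing speeds just after the central collision $n$ as
\begin{equation}\label{eq:coordinates}
u=r^{n+1}\big(A_n/\kappa,\,-\beta_n,\,C_n/\kappa\big).
\end{equation}
The speed of that collision is $r^n\beta_n$, so $\beta_n>0$. We often omit the index $n$ and use primes for the indices $n+1$ and $n+2$. By \eqref{eq:law}, a single step with collision $\fa$ gives
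\begin{equation}\label{eq:single}
\beta'=A-\beta,\qquad A'=(1+\eta)\beta'-A,\qquad C'=(1+\eta)\beta'+\rho C.
\end{equation}
For a single step with collision $\fc$ we exchange $A$ and $C$. A double step gives
\begin{equation}\label{eq:double}
\beta'=A+C-\beta,\quad A'=(1+\eta)\beta'-A,\quad C'=(1+\eta)\beta'-C.
\end{equation}

\begin{lemma}\label{lem:continue}
If a nonsingular trajectory satisfies
$$
\max(A_n,0)+\max(C_n,0)>\beta_n,
$$
then it has a central collision with number $n+1$.
\end{lemma}

\begin{proof}
Otherwise the motion is eventually free, with all $u_i\leq0$. The outer pairs that collide after the central collision $n$ are then exactly those with positive closing speed. So the final value of $u_2$ is $r^{n+1}(\max(A_n,0)+\max(C_n,0)-\beta_n)>0$, a contradiction.
\end{proof}

\subsection{The characteristic polynomial}

We will see that the pattern $\fa\fb\fc\fb$ is governed by the polynomial
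$$
\chi(z):=z^3-\eta z^2-\eta\rho z+\rho.
$$
We write $E$ for the shift on sequences, $(E\beta)_n=\beta_{n+1}$.

\begin{lemma}\label{lem:chi}
The polynomial $\chi$ has exactly one negative root $\nu$.
\begin{enumerate}
\item If $r>r_2$, then its other roots are $\lambda e^{\pm i\varphi}$, with $\lambda>0$ and $0<\varphi<\pi$. As $r\searrow r_2$, the ratio $\varphi/\sqrt{r-r_2}$ has a finite positive limit.
\item If $r\leq r_2$, then its other roots are real, $0<\mu_1\leq\mu_2$.
\item Let $r_1<r\leq r_2$, and let $(\beta_n)_{n\geq k}$ be a positive solution of $\chi(E)\beta=0$. Then $(E-\mu_1)(E-\mu_2)\beta=0$, and $\beta_{n+1}>\eta\beta_n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from Descartes' rule of signs. The discriminant of $\chi$ is
$$
\rho^2\big(\eta^4+4\eta^3(\rho+r)+18\eta^2-27\big)=\rho^2(1+\eta)\big(16\eta^3-(3-\eta)^3\big).
$$
It is positive for $r<r_2$, negative for $r>r_2$, and has a simple zero at $r_2$. For $r>r_2$ it also equals $-4\lambda^2\sin^2\varphi\,|\lambda e^{i\varphi}-\nu|^4$. Since the roots depend continuously on $r$, this gives (1) and (2).

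In (3) we have $\eta<1$. For $0\leq z\leq\eta$ we get $\chi'(z)\leq\eta^2-\eta\rho<0$, and $\chi(\eta)=\rho(1-\eta^2)>0$. Hence $\mu_1>\eta$, and so
$$
|\nu|=\mu_1+\mu_2-\eta>\mu_2.
$$
A solution with a nonzero component along $\nu^n$ therefore changes sign. Thus a positive solution is annihilated by $(E-\mu_1)(E-\mu_2)$, and $\beta_{n+1}/\beta_n$ converges to $\mu_1$ or to $\mu_2$.
\end{proof}

\section{Characterization of collapse}\label{sec:char}

\subsection{Necessary conditions}

In this subsection we assume that $r>r_1$, that is, $\eta<1$. Let $\theta:=\arccos\eta\in(0,\pi/2)$.

\begin{lemma}\label{lem:runs}
If a trajectory has $k$ consecutive double steps, then $k<\pi/\theta$.
\end{lemma}

\begin{proof}
By \eqref{eq:double}, two consecutive double steps give $\beta''=2\eta\beta'-\beta$. So $k+1$ consecutive terms have the form $\beta_n=c\sin(n\theta+\theta_0)$. They are all positive and $\theta<\pi$, whence $k\theta<\pi$.
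\end{proof}

Suppose now that step $k$ is single. We call \emph{leading at step $n$} the outer pair that collides in step $k$ if $n-k$ is even, and the other outer pair if $n-k$ is odd. Of the two numbers $A_n,C_n$, let $P_n$ be the one belonging to the leading pair, and $Q_n$ the other. Put
$$
d_n:=\begin{cases}Q_n&\text{if step $n$ is double,}\\0&\text{if step $n$ is single.}\end{cases}
$$
In a double step both outer pairs collide, so $Q_n>0$. For any step in which the leading pair collides, \eqref{eq:single} and \eqref{eq:double} become
\begin{equation}\label{eq:PQ}
\begin{split}
\beta'&=P-\beta+d,\\
Q'&=\eta\beta'-\beta+d,\\
P'&=(1+\eta)\beta'+\rho Q-(1+\rho)d.
\end{split}
\end{equation}

\begin{proposition}\label{prop:recurrence}
In every step $n\geq k$ the leading pair collides, and
\begin{equation}\label{eq:forcing}
0\leq d_n<\eta\beta_n.
\end{equation}
Moreover, for $n\geq k$, and as long as the terms are defined,
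\begin{equation}\label{eq:recurrence}
\chi(E)\beta=(E-1)(E-\rho)d.
\end{equation}
\end{proposition}

\begin{proof}
The first assertion holds for $n=k$, since $d_k=0$. Suppose that it holds for $n$. Then $d_n<\beta_n$, so $Q_{n+1}<\eta\beta_{n+1}$ by \eqref{eq:PQ}. If the leading pair did not collide in step $n+1$, then \eqref{eq:single} would give $\beta_{n+2}=Q_{n+1}-\beta_{n+1}<0$, which is impossible. Since $d_{n+1}$ is either $0$ or the positive number $Q_{n+1}$, we also obtain \eqref{eq:forcing} for $n+1$.

By the first line of \eqref{eq:PQ},
$$
P_{n+2}=\beta_{n+3}+\beta_{n+2}-d_{n+2},
$$
and by the other two lines,
$$
P_{n+2}=(1+\eta)\beta_{n+2}+\rho(\eta\beta_{n+1}-\beta_n+d_n)-(1+\rho)d_{n+1}.
$$
Comparing these expressions gives \eqref{eq:recurrence}.
\end{proof}

So far we have used only the velocities. The positions decide which steps are double. Let $\tilde\beta_n,\tilde P_n,\tilde Q_n$ be defined from the vector $h$ of Lemma~\ref{lem:h} in the same way as $\beta_n,P_n,Q_n$ are defined from $u$. They satisfy the same linear recursions. For linear combinations $F,G$ of $\beta,P,Q$ write $F\wedge G:=F\tilde G-G\tilde F$, and set
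$$
X:=\beta\wedge P,\qquad Y:=\beta\wedge Q,\qquad H:=(P-\beta)\wedge Q.
$$
The following lemma expresses the piecewise projective map of \cite{CD,DH} in these coordinates.

\begin{lemma}\label{lem:minors}
We always have $X>0$ and $Y>0$. Consider a step in which the leading pair collides. If it is single, then $H>0$ and
\begin{equation}\label{eq:minors-single}
X'=\rho H,\qquad Y'=X,\qquad H'=\eta(Y'-X')+\rho Y.
\end{equation}
If it is double, then $H<0$ and
\begin{equation}\label{eq:minors-double}
X'=-H,\qquad Y'=X+Y+H,\qquad H'=\eta(Y'-X')-Y.
\end{equation}
\end{lemma}

\begin{proof}
At the time $t$ of a central collision we have $g_2=0$ and $g_1,g_3>0$. Hence $(\tilde\beta,\tilde P,\tilde Q)=t(\beta,P,Q)+(0,p,q)$ with $p,q>0$. So $X=\beta p>0$ and $Y=\beta q>0$.

In both kinds of step $\beta'\wedge Q=H$. In a single step $P'=(1+\eta)\beta'+\rho Q$ and $Q'=\eta\beta'-\beta$. Thus $X'=\rho H$, $Y'=\beta\wedge\beta'=X$, and
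$$
H'=(\eta\beta'+\rho Q)\wedge Q'=\eta Y'-\eta\rho H+\rho Y.
$$
In a double step $P'=(1+\eta)\beta'-Q$ and $Q'=(1+\eta)\beta'-P$. Since $P\wedge Q=H+Y$, we get $X'=-H$, $Y'=P\wedge\beta'=X+Y+H$, and
$$
H'=(\eta\beta'-Q)\wedge Q'=\eta Y'+(1+\eta)H-(H+Y).
$$
These are the stated formulas. The sign of $H$ follows from $X'>0$.
\end{proof}

\subsection{Sufficient conditions}

Our first sufficient condition does not depend on the positions.

\begin{proposition}\label{prop:cone}
Let $r\leq r_1$. If a nonsingular trajectory satisfies
\begin{equation}\label{eq:cone}
A\geq0,\qquad C\geq0,\qquad A+C\geq2\beta
\end{equation}
after some central collision, then it has infinitely many collisions.
\end{proposition}

\begin{proof}
Here $\eta\geq1$. By Lemma~\ref{lem:continue} there is a next step. It suffices to show that \eqref{eq:cone} holds again after one or two steps.

If the step is double, then \eqref{eq:double} gives $\beta'\geq\beta$. Hence $A'=\eta\beta'-\beta+C\geq0$, likewise $C'\geq0$, and
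$$
A'+C'=(1+2\eta)\beta'-\beta\geq2\beta'.
$$

Suppose that the step is single, say with collision $\fa$. Then $\beta'+C\geq\beta$, and \eqref{eq:single} gives
$$
A'=\eta\beta'-\beta\geq-C\quad\text{and}\quad C'\geq2\beta'+C.
$$
So $A'+C'\geq2\beta'$, and we are done if $A'\geq0$. If $A'<0$, then there is another step by Lemma~\ref{lem:continue}, and it must be single with collision $\fc$. Therefore
$$
\beta''=\eta\beta'+\rho C\geq\beta'\quad\text{and}\quad C''=\eta\beta''-\beta'\geq0.
$$
Since $\rho A'\geq-\rho C\geq\beta'-\beta''$, we also have
$$
A''=(1+\eta)\beta''+\rho A'\geq\eta\beta''+\beta'>0.
$$
Adding, we get $A''+C''\geq2\eta\beta''\geq2\beta''$.
\end{proof}

The second condition produces trajectories with the pattern $\fa\fb\fc\fb$ of \cite{CDKK}, both infinite and finite. It holds for every $r$.

\begin{proposition}\label{prop:realize}
Let $7\leq m\leq\infty$, and let $(\beta_n)_{n=0}^m$ and $(\tilde\beta_n)_{n=0}^m$ be solutions of the recurrence with characteristic polynomial $\chi$. Suppose that $\beta_n>0$ and that $t_n:=\tilde\beta_n/\beta_n$ is strictly increasing. Then there is a trajectory, starting just after the time $t_3$, which has central collisions at the times $t_n$ for $4\leq n\leq m-3$.
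\end{proposition}

\begin{proof}
For $1\leq n\leq m-1$ put $P_n:=\beta_{n+1}+\beta_n$ and $Q_n:=\eta\beta_n-\beta_{n-1}$. The recurrence says that \eqref{eq:PQ} holds with $d=0$. Through \eqref{eq:coordinates}, these numbers define a sequence of vectors $u$, each obtained from the preceding one by a matrix $T_i$, in the order $\fa\fb\fc\fb\,\fa\fb\fc\fb\cdots$. In the same way $\tilde\beta$ defines a sequence of vectors $h$.

Just before each application of $T_i$ we have $u_i>0$, because $\beta_n$ and $P_n$ are positive. Assign to this application the time $h_i/u_i$. This is $t_n$ for the central collision $n$, and
$$
\frac{\tilde\beta_{n+1}+\tilde\beta_n}{\beta_{n+1}+\beta_n}\in(t_n,t_{n+1})
$$
for the outer collision in step $n$. So the assigned times increase strictly. Between two consecutive ones put $g(t):=h-tu$. At the time assigned to $T_i$ we have $g_i=0$, hence $T_ig=g$, and so $g$ is continuous.

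It remains to check that the gaps are positive at all other times. Between two consecutive applications of $T_i$ the speed $u_i$ starts negative and is nondecreasing, by \eqref{eq:law}. On this interval $g_i$ is concave, is initially increasing, and vanishes at both ends, so it is positive inside. Each pair collides at least once before the time $t_3$ and at least once after the time $t_{m-3}$ when $m$ is finite, and infinitely often when $m=\infty$. So $g$ is a trajectory on the required interval.
\end{proof}

\section{Applications}\label{sec:results}

We now describe the collapsing set for every restitution coefficient. The three theorems and the proposition below are proved in Section~\ref{sec:proofs}. Recall that $r_1=3-2\sqrt2$, and that $r_2\approx0.19166$ is defined by \eqref{eq:thresholds}.

\begin{theorem}\label{thm:threshold}
Four particles can collapse if and only if $r\leq r_2$. If $r>r_2$, then the number of collisions of a trajectory is bounded by a constant depending only on $r$.
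\end{theorem}

The existence of collapse for $r<r_2$ is due to \cite{CDKK}. For $r>r_2$, let $M(r)$ be the largest number of central collisions of a trajectory. Near the threshold we can compute it up to a bounded error.

\begin{proposition}[Number of collisions]\label{prop:count}
Let $\varphi$ be as in Lemma~\ref{lem:chi}. Then
$$
M(r)=\frac{\pi}{\varphi}+O(1)\quad\text{as } r\searrow r_2.
$$
In particular, $M(r)\sqrt{r-r_2}$ converges to a positive constant.
\end{proposition}

\begin{remark}
The projective map of \cite{DH} can be iterated even after the particles have separated for good. By Theorem~\ref{thm:threshold}, its stable periodic orbits for $r>0.2200$ found in \cite{CD} are not realized by collapsing trajectories.
\end{remark}

Next we consider the size of $\mathcal C_r$. Up to the first threshold, collapse is forced by the order of the velocities.

\begin{theorem}\label{thm:converging}
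Let $r\leq r_1$. Every nonsingular initial datum with $v_1>v_2>v_3>v_4$ collapses, no later than the time $\max_i\,(x_{i+1}-x_i)/(v_i-v_{i+1})$.
\end{theorem}

Between the two thresholds only one pattern is possible.

\begin{theorem}\label{thm:rigid}
Let $r_1<r\leq r_2$.
\begin{enumerate}
\item If a trajectory has infinitely many collisions, then from its first central collision on its itinerary is $(\fb\fa\fb\fc)^\infty$ or $(\fb\fc\fb\fa)^\infty$.
\item There are linear planes $\Pi_1,\dots,\Pi_8\subset\Rr^3$ such that $u(0)\in\bigcup_j\Pi_j$ for every such trajectory, and $\mathcal C_r\subset\bigcup_j\Pi_j\times\Pi_j$.
\item The set $\mathcal C_r\subset\Rr^6$ has Hausdorff dimension $4$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:measure}
The set $\mathcal C_r$ has positive Lebesgue measure if and only if $r\leq3-2\sqrt2$. If $r>3-2\sqrt2$, then almost every trajectory is defined for all positive times and has finitely many collisions.
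\end{corollary}

\begin{proof}
The singular data form a null set by Lemma~\ref{lem:h}. Apply Theorem~\ref{thm:converging} for $r\leq r_1$, Theorem~\ref{thm:rigid} for $r_1<r\leq r_2$, and Theorem~\ref{thm:threshold} for $r>r_2$.
\end{proof}

These results also restrict collapse in larger systems. In a collapsing trajectory of $N$ particles, call \emph{cluster} a maximal string of at least two consecutive particles in which every adjacent pair collides infinitely often.

\begin{corollary}
Let $N\geq5$. If $r>r_2$, then every cluster has at least five particles. If $r>r_1$, then this holds for almost every initial datum.
\end{corollary}

\begin{proof}
After finitely many collisions a cluster evolves as an isolated system. An isolated pair collides at most once, and three particles cannot collapse when $r>7-4\sqrt3$ \cite{CGM}. A cluster of four particles is excluded by Theorem~\ref{thm:threshold} when $r>r_2$. When $r_1<r\leq r_2$, Theorem~\ref{thm:rigid} shows that its closing speeds at some time lie in one of the planes $\Pi_j$. Since the collision matrices are invertible, the initial velocities then lie in a countable union of hyperplanes.
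\end{proof}

What are the two thresholds for five particles? Are they different for every $N\geq4$? Our arguments do not answer these questions.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:threshold}}\label{sec:proof-threshold}

Let $r\leq r_2$, and take
\begin{equation}\label{eq:example}
\beta_n:=\sum_{j=0}^n\mu_2^{\,j}\mu_1^{\,n-j}\quad\text{and}\quad\tilde\beta_n:=-\mu_1^n,\qquad n\geq0.
\end{equation}
Both sequences are annihilated by $(E-\mu_1)(E-\mu_2)$, also when $\mu_1=\mu_2$. The ratio $t_n=-1/\sum_{j=0}^n(\mu_2/\mu_1)^j$ increases strictly from $-1$ to $0$. So Proposition~\ref{prop:realize} gives a collapsing trajectory.

Now let $r>r_2$. Consider the polynomial
\begin{align*}
\psi(z)&:=\chi(z)-\eta(z-1)(z-\rho)\\
&\phantom{:}=z\big((z-\eta)^2+\eta(1-\eta)\big)+\rho(1-\eta).
\end{align*}
Whenever $0<\eta<1$, it is positive on $[0,\infty)$ and its roots have sum $2\eta>0$. Hence it has one negative root and two nonreal roots, with arguments $\pm\omega$, where $0<\omega<\pi$. By Lemma~\ref{lem:chi} the same holds for $\chi$, with arguments $\pm\varphi$.

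A polynomial that is positive on $[0,\infty)$ has a multiple with nonnegative coefficients. This goes back to Poincar\'e \cite{P}, and we use the classical explicit multiplier; see \cite{C}. Let $\ell:=\lceil\pi/\varphi\rceil$ and
$$
f(z):=\sum_{j=0}^{\ell-2}\sin\big((j+1)\varphi\big)z^j.
$$
Then
$$
(1-2z\cos\varphi+z^2)f(z)=\sin\varphi-\sin(\ell\varphi)z^{\ell-1}+\sin\big((\ell-1)\varphi\big)z^\ell.
$$
Since $(\ell-1)\varphi<\pi\leq\ell\varphi<2\pi$, both $f$ and this product have nonnegative coefficients and positive constant term. As $\nu<0$, the same is true of $w_\chi(z):=f(z/\lambda)$ and of $w_\chi\chi$. Construct $w_\psi$ from $\psi$ in the same way, and put $w:=w_\chi w_\psi$. Then $w\chi$ and $w\psi$ have nonnegative coefficients and positive constant terms, and
$$
D:=\deg w<\frac\pi\varphi+\frac\pi\omega-2.
$$

Consider a trajectory with at least $m$ central collisions, where $m\geq\pi/\theta+1$. By Lemma~\ref{lem:runs} it has a single step, and the first one has index $k<\pi/\theta$. For the steps $n\geq k$ write
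$$
\beta_n=\xi_n+\zeta_n,\qquad \zeta_n:=d_n/\eta.
$$
By \eqref{eq:forcing} we have $\xi_n>0$ and $\zeta_n\geq0$, and \eqref{eq:recurrence} takes the form
$$
\chi(E)\xi+\psi(E)\zeta=0.
$$
If $m\geq k+D+5$, then $\xi_n$ and $\zeta_n$ are defined for $k\leq n\leq k+D+3$. Applying $w(E)$ and evaluating at $k$, we get
$$
0=\big((w\chi)(E)\xi\big)_k+\big((w\psi)(E)\zeta\big)_k\geq(w\chi)(0)\,\xi_k>0,
$$
which is absurd. So $m\leq k+D+4$, and therefore
\begin{equation}\label{eq:upper}
M(r)<\frac\pi\varphi+\frac\pi\omega+\frac\pi\theta+2.
\end{equation}
The total number of collisions is at most $3M(r)+2$.\hfill$\Box$

\subsection{Proof of Proposition~\ref{prop:count}}

The angles $\omega$ and $\theta$ are positive and continuous in $r$ on the interval $(r_1,1)$, which contains $r_2$. So \eqref{eq:upper} gives $M(r)\leq\pi/\varphi+O(1)$.

For the lower bound, let $m:=\lceil\pi/\varphi\rceil-2$, which is at least $7$ when $r$ is close to $r_2$. For $0\leq n\leq m$ take
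$$
\beta_n:=\lambda^n\sin\big((n+1)\varphi\big)\quad\text{and}\quad\tilde\beta_n:=-\lambda^n\cos\big((n+1)\varphi\big).
$$
Since $(m+1)\varphi<\pi$, we have $\beta_n>0$, and $t_n=-\cot((n+1)\varphi)$ increases strictly. Proposition~\ref{prop:realize} gives $M(r)\geq m-6\geq\pi/\varphi-8$. The last assertion follows from Lemma~\ref{lem:chi}(1).\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:converging}}

We first show that a nonsingular trajectory with all $u_i(0)>0$ has infinitely many collisions. Outer collisions only increase $u_2$, so there is a first central collision, with speed $\beta_0$. If the left pair has collided before it, then $\beta_0>\kappa u_1(0)$, and by \eqref{eq:law} and \eqref{eq:coordinates},
$$
A_0=(1+\eta)\beta_0-\kappa u_1(0)>\eta\beta_0.
$$
Otherwise $A_0>(1+\eta)\beta_0$. In both cases $A_0>\beta_0$, because $\eta\geq1$. By symmetry $C_0>\beta_0$, so Proposition~\ref{prop:cone} applies.

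Now let $(g,u)$ be a nonsingular datum with all $u_i>0$, and choose any $s>0$ with $1/s>\max_ig_i/u_i$. The coordinates of $u-sg$ are positive. By the first part, the trajectory of $(g,u-sg)$ either is singular or has infinitely many collisions. By Lemma~\ref{lem:projective}, the trajectory of $(g,u)$ has, before the time $1/s$, either a triple collision or infinitely many collisions. The first alternative is excluded by assumption. Letting $1/s$ decrease to $\max_ig_i/u_i$ gives the bound on the collapse time.\hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:rigid}}

In the range $r_1<r\leq r_2$ we have
\begin{equation}\label{eq:range}
0.72<\eta^2<1\quad\text{and}\quad\rho>5.
\end{equation}

\emph{Proof of} (1). By Proposition~\ref{prop:recurrence}, it suffices to show that a trajectory with infinitely many collisions has no double step. Suppose that it has one. By Lemma~\ref{lem:runs} there is a $k$ such that step $k-1$ is double and step $k$ is single. Define the leading pair using this $k$. It collides in every step $n\geq k-1$, so \eqref{eq:PQ} and Lemma~\ref{lem:minors} apply to all these steps.

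We first use the positions to show that the steps $n\geq k$ split into consecutive \emph{blocks}, each consisting of one double step or of two single steps. Put $G:=Y-\eta H$. After a double step, \eqref{eq:minors-double} and \eqref{eq:range} give
$$
G'=(1-\eta^2)Y'+\eta^2X'+\eta Y>X'/3.
$$
Now suppose that $G>X/3$ at the beginning of a single step. By \eqref{eq:minors-single},
$$
H'=\eta X+\rho G>0\quad\text{and}\quad G'=(1-\eta^2)X-\eta\rho G.
$$
Since $H'>0$, the next step is also single. Hence $X''=\rho H'$ and $G''>-\eta\rho G'$, and so
\begin{align*}
G''-\tfrac13X''&>\rho\Big[\big(\eta^2-\tfrac13\big)\rho\,G-\eta\big(\tfrac43-\eta^2\big)X\Big]\\
&>\rho\,(0.64-0.62)\,X>0,
\end{align*}
by \eqref{eq:range}. Thus the inequality $G>X/3$ holds at $n=k$ and is restored at the end of each block. The splitting follows by induction.

Next we use the velocities to show that such a splitting cannot continue forever. Put $W:=(1+\eta)\beta-P$. By \eqref{eq:PQ}, a double step gives
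\begin{equation}\label{eq:block-double}
W'=Q,\qquad Q'=(1+\eta)Q-\eta W-(1-\eta^2)\beta.
\end{equation}
Two single steps give $\beta'=\eta\beta-W$ and
\begin{equation}\label{eq:block-single}
W''=\eta\rho W+(1-\eta^2)\rho\beta,\qquad Q''=\eta\rho Q-(1-\eta^2)\beta'.
\end{equation}
Since $Q>0$ at the beginning of a double step, we have $W_k>0$, and by induction $W>0$ at the beginning of every block. At these times consider
$$
y:=\frac{\max(Q,0)}{W}.
$$
By \eqref{eq:block-single}, a block of two single steps does not increase $y$. A double block requires $y>0$, and it has $Q<\beta$ by \eqref{eq:forcing}. So \eqref{eq:block-double} and the inequality $y+\eta/y\geq2\sqrt\eta$ give
$$
\frac{Q'}{W'}<\eta+\eta^2-\frac\eta y\leq y-\delta,\qquad\delta:=2\sqrt\eta-\eta-\eta^2>0.
$$
Thus a double block either decreases $y$ by at least $\delta$ or makes it zero. Once $y=0$, no further double block can occur. Hence there are only finitely many double steps.

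It follows from \eqref{eq:recurrence} that $\chi(E)\beta=0$ from some index on. By Lemma~\ref{lem:chi}(3) we have $\beta_{n+1}>\eta\beta_n$ for all large $n$. But $\beta'=\eta\beta-W<\eta\beta$ at the beginning of each of the infinitely many blocks of two single steps. This contradiction proves (1).

\medskip

\emph{Proof of} (2). There are four choices for the set of outer pairs that collide before the first central collision, and two choices for the rest of the itinerary. Fix one of these eight cases. The linear map $u(0)\mapsto(\beta_0,P_0,Q_0)$ is invertible. By \eqref{eq:PQ} we have $\beta_1=P_0-\beta_0$ and $\beta_2=\eta\beta_1+\rho Q_0$, so $u(0)\mapsto(\beta_0,\beta_1,\beta_2)$ is invertible too. The sequence $(\beta_n)_{n\geq0}$ is a positive solution of $\chi(E)\beta=0$, so Lemma~\ref{lem:chi}(3) gives
$$
\beta_2-(\mu_1+\mu_2)\beta_1+\mu_1\mu_2\beta_0=0.
$$
This says that $u(0)$ lies in a plane $\Pi_j$ depending only on the case.

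Suppose that the trajectory collapses at the time $t_\infty$, and let $t_n$ be the time of the central collision $n$. By Lemma~\ref{lem:h}, the vector $t_\infty u-h$ evolves by the same matrices as $u$. The sequence that it defines through \eqref{eq:coordinates} is $(t_\infty-t_n)\beta_n$, which is positive. By the same argument, its initial value $t_\infty u(0)-g(0)$ lies in $\Pi_j$. Hence $g(0)\in\Pi_j$.

\medskip

\emph{Proof of} (3). By (2) the dimension is at most $4$. For the opposite inequality, replace the pair $(\beta,\tilde\beta)$ in \eqref{eq:example} by $(a\beta+b\tilde\beta,\,c\beta+e\tilde\beta)$, with $(a,b,c,e)$ close to $(1,0,0,1)$. Since $t_n\in[-1,0)$, the first sequence remains positive, and the new times $(c+et_n)/(a+bt_n)$ are bounded and strictly increasing. So the construction in Proposition~\ref{prop:realize} again gives a collapsing trajectory.

Fix a time $t$ just after $t_3$, and let $u,h$ be the vectors of the unperturbed trajectory at that time. They are linearly independent, for otherwise all the $t_n$ would be equal. At the time $t$, the perturbed trajectory has closing speeds $au+bh$ and gaps $cu+eh-t(au+bh)$. These data belong to $\mathcal C_r$, and they fill an open subset of $\Pi\times\Pi$, where $\Pi$ is the plane spanned by $u$ and $h$.\hfill$\Box$

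\begin{thebibliography}{99}

\bibitem{BC}
D.~Benedetto and E.~Caglioti, \emph{The collapse phenomenon in one-dimensional inelastic point particle systems}, Physica D \textbf{132} (1999), 457--475.

\bibitem{BM}
B.~Bernu and R.~Mazighi, \emph{One-dimensional bounce of inelastically colliding marbles on a wall}, J. Phys. A \textbf{23} (1990), 5745--5754.

\bibitem{CD}
R.~Castorrini and T.~Dolmaire, \emph{Four collapsing one-dimensional particles: a dynamical system approach of the spherical billiard reduction}, arXiv:2512.24812.

\bibitem{CKZ}
B.~Chazelle, K.~Karntikoon, and Y.~Zheng, \emph{A geometric approach to inelastic collapse}, J. Comput. Geom. \textbf{13} (2022).

\bibitem{CDKK}
B.~A. Cipra, P.~Dini, S.~Kennedy, and A.~Kolan, \emph{Stability of one-dimensional inelastic collision sequences of four balls}, Physica D \textbf{125} (1999), 183--200.

\bibitem{CGM}
P.~Constantin, E.~Grossman, and M.~Mungan, \emph{Inelastic collisions of three particles on a line as a two-dimensional billiard}, Physica D \textbf{83} (1995), 409--420.

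\bibitem{C}
D.~R. Curtiss, \emph{Recent extensions of Descartes' rule of signs}, Ann. of Math. (2) \textbf{19} (1918), 251--278.

\bibitem{DH}
T.~Dolmaire and E.~H\"ubner-Rosenau, \emph{One-dimensional inelastic collapse of four particles: asymmetric collision sequences and spherical billiard reduction}, arXiv:2411.10324.

\bibitem{DV}
T.~Dolmaire and J.~J.~L. Vel\'azquez, \emph{Collapse of inelastic hard spheres in dimension $d\geq2$}, arXiv:2402.13803.

\bibitem{MY}
S.~McNamara and W.~R. Young, \emph{Inelastic collapse and clumping in a one-dimensional granular medium}, Phys. Fluids A \textbf{4} (1992), 496--504.

\bibitem{P}
H.~Poincar\'e, \emph{Sur les \'equations alg\'ebriques}, C. R. Acad. Sci. Paris \textbf{97} (1883), 1418--1419.

\bibitem{SK}
K.~Shida and T.~Kawai, \emph{Cluster formation by inelastically colliding particles in one-dimensional space}, Physica A \textbf{162} (1989), 145--160.

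\end{thebibliography}

\end{document}
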